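# Superposition coding is not optimal for less noisy broadcast channels with four receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superposition coding achieves the capacity region of every less noisy broadcast channel with two receivers (Körner and Marton) or three receivers (Nair and Wang). Whether it does so with four or more receivers has been open. We show that it does not. We give an explicit four-receiver less noisy channel with 24 inputs on which two-letter superposition coding strictly beats the single-letter region. With one more input letter, $n$-letter superposition coding is strictly suboptimal for every $n$. The proof is based on the multiplicative perturbation identity of Gohari and Anantharam and can be checked by hand.

## 1. The problem and the results

All alphabets are finite and logarithms are natural. Let $W$ be a discrete memoryless broadcast channel with input $X$ and outputs $Y_1,\dots,Y_K$. Let $\mathcal C(W)$ be its capacity region for $K$ independent private messages.

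Receiver $Y$ is *less noisy* than $Y'$, written $Y\succeq Y'$, if $I(U;Y)\ge I(U;Y')$ whenever $U\to X\to(Y,Y')$. The channel is *less noisy* if $Y_1\succeq\cdots\succeq Y_K$.

The *superposition region* $\mathcal S(W)$ is the closure of the set of nonnegative rate tuples satisfying

$$R_k\le I(U_k;Y_k\mid U_{k+1}),\qquad k=1,\dots,K,$$

for some Markov chain $U_K\to\cdots\to U_2\to U_1=X\to(Y_1,\dots,Y_K)$, where $U_{K+1}$ is constant. Its $n$-letter version is $\mathcal S_n(W)=\frac1n\mathcal S(W^{\otimes n})$. For less noisy channels all these regions are achievable. The question is whether $\mathcal S(W)=\mathcal C(W)$ for every less noisy channel.

### Previous results

Equality was known in the following cases:

- degraded channels (Bergmans [1], Gallager [2]);
- $K=2$ (Körner and Marton [3]);
- $K=3$, and *interleavable* channels for every $K$ (Nair and Wang [4]).

A channel is interleavable if there is a degraded chain of virtual receivers $X\to V_1\to\cdots\to V_{K-1}$ with $Y_k\succeq V_k\succeq Y_{k+1}$. Nair and Wang showed that this condition can fail for $K=4$, and left $K\ge4$ open. That case is also posed as an open problem by El Gamal and Kim [5, Chapter 5].

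Superposition coding is known to be suboptimal for three receivers under the weaker "more capable" order [6], and for three receivers with two degraded message sets [7]. Marton's inner bound was recently shown to be suboptimal for general two-receiver channels [8]. None of these counterexamples is a less noisy chain.

### New results

For weights $0<\lambda_1\le\cdots\le\lambda_K$, put

$$F=\sum_{k=1}^K\lambda_k I(U_k;Y_k\mid U_{k+1}).$$

Let $M_n(W)$ be the supremum of $F$ for the channel $W^{\otimes n}$. Thus $M_n(W)/n$ is the maximum of $\sum_k\lambda_kR_k$ over $\mathcal S_n(W)$.

**Theorem 1.** *There is an explicit four-receiver less noisy broadcast channel $W$ with 24 input letters such that, for*

$$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=\left(1000,\ 1001,\ 1002,\ \tfrac{33}{32}\cdot1002\right),\tag{1}$$

*we have $M_1(W)=3003\ln2-20$ and $M_2(W)>2M_1(W)$. In particular, $\mathcal S(W)\subsetneq\mathcal C(W)$.*

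**Theorem 2.** *For every $K\ge4$ there is a $K$-receiver less noisy broadcast channel with 25 input letters whose capacity region contains a point lying in none of the regions $\mathcal S_n$, $n\ge1$.*

Together with [3] and [4], this shows that **superposition coding is optimal for all $K$-receiver less noisy broadcast channels if and only if $K\le3$.**

The constants were chosen to make verification easy. The gap that we certify is therefore extremely small, about $10^{-177}$. We do not address whether some different single-letter formula describes $\mathcal C(W)$.

### Method

Gohari and Anantharam [9] bounded the auxiliary alphabets in Marton's region by perturbing a distribution multiplicatively. Their key identity gives the exact change in entropy, and its quadratic term is a Fisher information.

We use the identity twice. The quadratic term proves concavity statements that determine $M_1$ exactly. The exact remainder measures the effect of occasionally sending the same symbol in two channel uses. For large perturbations the remainder is far smaller than its quadratic approximation. We design the channel so that this removes most of the cost of repetition while preserving its benefit.

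## 2. Preliminaries

### The perturbation identity

Let $\mu$ be a probability mass function, let $\mathbb E_\mu L=0$, and suppose that $\mu_\epsilon=\mu\cdot(1+\epsilon L)$ is nonnegative. Expanding the logarithm gives the identity of [9, Lemma 2]:

$$H(\mu_\epsilon)=H(\mu)-\epsilon\,\mathbb E_\mu[L\ln\mu]-\mathbb E_\mu\psi(\epsilon L),\qquad \psi(t)=(1+t)\ln(1+t)-t.$$

In particular,

$$-\frac{d^2}{d\epsilon^2}H(\mu_\epsilon)\Big|_{\epsilon=0}=\mathbb E_\mu L^2.\tag{2}$$

If $(Y,Y')$ has marginals $\mu,\mu'$ and joint law $(\mu\otimes\mu')(1+L)$, then

$$I(Y;Y')=\mathbb E_{\mu\otimes\mu'}\psi(L).\tag{3}$$

By Taylor's formula, $\psi(t)=\frac12t^2\varphi(t)$, where

$$\varphi(t)=2\int_0^1\frac{1-u}{1+ut}\,du.$$

This integral shows that $\varphi$ is decreasing on $[-1,\infty)$ and that

$$0\le\varphi\le2,\qquad |\varphi(t)-1|\le|t|\ \ \left(|t|\le\tfrac12\right),\qquad \varphi(t)\le\frac{2\ln(1+t)}t\ \ (t>0).\tag{4}$$

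### Standard facts

For a channel $P$, let $h_P(p)$ be the output entropy under input law $p$. If $h_P-h_Q$ is concave, Jensen's inequality gives $P\succeq Q$. This is van Dijk's criterion [10].

If $Y\succeq Y'$ and $(U,T)\to X\to(Y,Y')$, then $I(U;Y\mid T)\ge I(U;Y'\mid T)$, by conditioning on each value of $T$. Replacing outputs one coordinate at a time shows that the order is preserved by tensor powers. Since $\mathcal S(W)\subseteq\mathcal C(W)$ for less noisy channels [4], it follows that $\mathcal S_n(W)\subseteq\mathcal C(W)$ for every $n$.

Replacing $U_k$ by $(U_k,\dots,U_K)$ does not change $F$. We may therefore assume that the auxiliaries are *nested*, meaning that $U_{k+1}$ is a function of $U_k$. Also,

$$F=\sum_k\lambda_k\big[H(Y_k\mid U_{k+1})-H(Y_k\mid U_k)\big].\tag{5}$$

## 3. Six channels with ternary input

### 3.1 Definition

The input $S$ takes the three values $0,e_1,e_2\in\mathbb R^2$, where $e_1,e_2$ are the standard basis vectors. We identify its law with its mean

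$$p\in\Delta=\{(p_1,p_2):p_1,p_2\ge0,\ p_1+p_2\le1\}.$$

For a *scale* $s\ge1$, define

$$\nu_s(1)=\frac1{1+s^2},\qquad \nu_s(0)=\frac{s^2}{1+s^2},\qquad \sigma_s(1)=s,\qquad \sigma_s(0)=-\frac1s.$$

Under $\nu_s$, the function $\sigma_s$ has mean zero and variance one. For $v\in[-1/s,s]^2$, let $[s,v]$ denote the binary-output channel

$$\Pr(y\mid S)=\nu_s(y)\big(1+\sigma_s(y)\,v\cdot S\big).$$

Fix

$$m=10^{16},\qquad \ell=10^{32},\qquad \rho=10^{-40},\qquad p^*=(\rho,\rho),$$

$$a=(\tfrac14,1),\qquad b=(1,\tfrac14),\qquad c=(\tfrac12,\tfrac12),\qquad d=(\tfrac12,-\tfrac12).$$

Each channel in the table below draws a label $i$ with probability $w_i/35$, independently of $S$. It outputs the label together with one bit, produced by the indicated binary channel. A dash means that the bit is always $0$.

| Label | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Weight $w_i$ | 16 | 16 | 1 | 1 | 1 |
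| $P_1$ | $[m,e_1]$ | $[1,e_2]$ | $[1,d]$ | $[1,a]$ | $[\ell,b]$ |
| $Q_1$ | $[m,e_1]$ | $[1,e_2]$ | $[1,d]$ | $[5\ell,a]$ | – |
| $P_2$ | $[m,e_1]$ | $[1,e_2]$ | $[1,d]$ | – | – |
| $Q_2$ | $[m,e_1]$ | $[m,e_2]$ | $[1,d]$ | – | – |
| $P_3$ | $[m,c]$ | merged with 1 | $[1,d]$ | – | – |
| $Q_3$ | $[m,c]$ | merged with 1 | – | – | – |

In the last two rows, label 1 has weight 32 and label 2 does not occur.

**Splitting property.** *For $k=2,3$, the output of $Q_{k-1}$ is equivalent to a pair consisting of an output of $P_k$ and one extra bit.*

For $k=2$, reset the output bit to $0$ when the label is 4. The extra bit is the removed bit in that case, and $0$ otherwise. For $k=3$, replace label 2 by label 1, and let the extra bit indicate whether the label was 2. This gives $P_3$ because the average of $[m,e_1]$ and $[m,e_2]$ is $[m,c]$.

### 3.2 Concavity

Put $g_k=h_{P_k}-h_{Q_k}$ for $k=1,2,3$.

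**Lemma 3.** *The functions $g_1$, $g_2$, $g_3$ and*

$$g_1+g_2+g_3-\tfrac1{32}h_{Q_3}$$

*are concave on $\Delta$. In particular, $P_k\succeq Q_k$ for $k=1,2,3$.*

*Proof.* By continuity it suffices to work at interior points $p$. For $\theta\in\mathbb R^2$, let

$$J_P(p;\theta)=-\frac{d^2}{d\epsilon^2}h_P(p+\epsilon\theta)\Big|_{\epsilon=0}.$$

Apply (2) with $L(y)=\sigma_s(y)(v\cdot\theta)/(1+\sigma_s(y)\,v\cdot p)$. This gives

$$J_{[s,v]}(p;\theta)=\gamma_s(v\cdot p)\,(v\cdot\theta)^2,\qquad \gamma_s(z)=\frac1{(1+sz)(1-z/s)}=\frac1{1+(s-s^{-1}-z)z}.\tag{6}$$

We have $\gamma_1(z)\ge1$ for $|z|<1$. We have $0<\gamma_s(z)\le1$ for $s\ge2$ and $0\le z\le1$.

For a channel in the table, $J$ is the weighted average of (6) over the labels. Writing $G_k=35(J_{P_k}-J_{Q_k})$, we obtain

$$\begin{aligned}
G_1&=\big(\gamma_1(a\cdot p)-\gamma_{5\ell}(a\cdot p)\big)(a\cdot\theta)^2+\gamma_\ell(b\cdot p)(b\cdot\theta)^2,\\
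G_2&=16\big(\gamma_1(p_2)-\gamma_m(p_2)\big)\theta_2^2\ \ge\ 0,\\
G_3&=\gamma_1(d\cdot p)(d\cdot\theta)^2\ \ge\ (d\cdot\theta)^2.
\end{aligned}$$

Since $4a\ge b$ coordinatewise,

$$\frac1{\gamma_{5\ell}(a\cdot p)}-1\ \ge\ 4\ell\,a\cdot p\ \ge\ \ell\,b\cdot p\ \ge\ \frac1{\gamma_\ell(b\cdot p)}-1.$$

Hence, with $\beta=\gamma_\ell(b\cdot p)\in(0,1]$,

$$G_1\ge(1-\beta)(a\cdot\theta)^2+\beta(b\cdot\theta)^2\ge0.$$

So each $g_k$ is concave.

The inequality $(x+y)^2\ge4xy$ shows that $(a\cdot\theta)^2$ and $(b\cdot\theta)^2$ are both at least $\theta_1\theta_2$. Thus $G_1\ge\theta_1\theta_2$, and

$$G_1+G_2+G_3\ \ge\ \theta_1\theta_2+(d\cdot\theta)^2=(c\cdot\theta)^2\ \ge\ \gamma_m(c\cdot p)(c\cdot\theta)^2=\tfrac{35}{32}J_{Q_3}.$$

This is the remaining concavity claim. ∎

### 3.3 Repeating a symbol

Let $S\sim p^*$, and let $Y,Y'$ be the outputs of two independent uses of a channel $P$ on this same input. Define

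$$\mathcal I(P)=I(Y;Y'),\qquad \kappa(P)=\frac{2\cdot35^2}{\rho^2}\,\mathcal I(P).$$

**Lemma 4.** *Each $\kappa(P)$ is within $0.013$ of the value $\kappa_0(P)$ below.*

| $P$ | $P_1$ | $Q_1$ | $P_2$ | $Q_2$ | $P_3$ | $Q_3$ |
|---|---|---|---|---|---|---|
| $\kappa_0(P)$ | $566+\frac{113}{256}$ | $560+\frac{17}{32}$ | $528+\frac14$ | $528+\frac14$ | $256+\frac14$ | $256$ |

*Proof.* The two labels are visible, independent of each other, and independent of $S$. Therefore

$$\kappa(P)=\sum_{i,j}w_iw_j\,\frac{2I_{ij}}{\rho^2},\tag{7}$$

where $I_{ij}$ is the mutual information between the two bits given labels $i,j$. It vanishes if either entry is a dash.

Consider entries $[s,v]$ and $[s',v']$ in the same row. Write $\sigma=\sigma_s(y)$ and $\sigma'=\sigma_{s'}(y')$, and put

$$D=(1+\sigma\,v\cdot p^*)(1+\sigma'\,v'\cdot p^*),$$

$$\xi=\operatorname{Cov}(v\cdot S,\,v'\cdot S)=\rho\,v\cdot v'-(v\cdot p^*)(v'\cdot p^*).$$

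The product of the two output marginals is $\nu_s(y)\nu_{s'}(y')D$. The joint law is this product multiplied by $1+L$, where $L=\sigma\sigma'\xi/D$. By (3),

$$\frac{2I_{ij}}{\rho^2}=\Big(\frac\xi\rho\Big)^2\sum_{y,y'}\omega_s(y)\,\omega_{s'}(y')\,\frac{\varphi(L)}D.\tag{8}$$

Here $\omega_s=\nu_s\sigma_s^2$ is a probability distribution with $\omega_s(0)=1/(1+s^2)$.

Every entry has $|\sigma|\le5\ell$ and $|v\cdot p^*|\le\frac54\rho$. We therefore have

$$|D-1|<3\cdot10^{-7},\qquad |\xi/\rho-v\cdot v'|\le2\rho.$$

Also $|v\cdot v'|\le\frac{17}{16}$. Our choice of scales leaves only two cases.

*Unsaturated pairs: $ss'\le5\cdot10^{32}$.* Here $|L|<10^{-7}$ for all $y,y'$. By (4) and (8), $2I_{ij}/\rho^2$ is within $10^{-5}$ of $(v\cdot v')^2$.

*Saturated pairs: $ss'\ge10^{48}$.* These consist of $[\ell,b]$ or $[5\ell,a]$, paired with itself or with $[m,e_1]$. In each case $v\cdot v'\ge\frac14$. At $y=y'=1$ we therefore have $L\ge2\cdot10^7$, and (4) gives $\varphi(L)<2\cdot10^{-6}$. The other three terms in (8) have total weight at most $2\cdot10^{-32}$, and $\varphi\le2$. Hence $0\le2I_{ij}/\rho^2<10^{-5}$.

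By (7), $\kappa(P)$ is within $35^2\cdot10^{-5}<0.013$ of

$$\kappa_0(P):=\sum_{(i,j)\text{ unsaturated}}w_iw_j(v_i\cdot v_j)^2,$$

where the sum is over ordered pairs. The inner products we need are

$$c\cdot c=d\cdot d=a\cdot b=\tfrac12,\qquad c\cdot d=0,\qquad b\cdot d=-a\cdot d=\tfrac38,\qquad a\cdot a=\tfrac{17}{16}.$$

They give

$$\begin{aligned}
\kappa_0(Q_3)&=32^2\cdot\tfrac14,\\
\kappa_0(P_3)&=\kappa_0(Q_3)+\tfrac14,\\
\kappa_0(P_2)=\kappa_0(Q_2)&=2\cdot16^2+4\cdot16\cdot\tfrac14+\tfrac14,\\
\kappa_0(Q_1)&=\kappa_0(P_2)+2\left(16+\tfrac9{64}\right),\\
\kappa_0(P_1)&=\kappa_0(P_2)+2\left(1+16+\tfrac9{64}\right)+\tfrac{289}{256}+2\left(1+\tfrac9{64}+\tfrac14\right).
\end{aligned}$$

In the last line, the three added terms come from label 4 paired with labels 1–3, label 4 paired with itself, and label 5 paired with labels 2–4. These are the stated values. ∎

**Corollary 5.** *For the weights (1),*

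$$\Gamma:=-\frac{\mathcal I(P_1)}{\lambda_1}+\frac{\mathcal I(Q_1)-\mathcal I(P_2)}{\lambda_2}+\frac{\mathcal I(Q_2)-\mathcal I(P_3)+\frac{33}{32}\mathcal I(Q_3)}{\lambda_3}>0.$$

*Proof.* Lemma 4 gives

$$\kappa(P_1)<566.46,\qquad \kappa(Q_1)-\kappa(P_2)>32.25,\qquad \kappa(Q_2)-\kappa(P_3)+\tfrac{33}{32}\kappa(Q_3)>535.95.$$

Hence

$$\frac{2\cdot35^2}{\rho^2}\,\Gamma>\frac{568.2}{1002}-\frac{566.46}{1000}>6\cdot10^{-4}.\qquad∎$$

The counterexample rests on the contrast between Lemmas 3 and 4. In Fisher information, the three gaps between $P_k$ and $Q_k$ add up to at least $\frac1{32}$ of the value for $Q_3$, at every input law and in every direction. Under repetition, the three gaps in $\kappa$ add up to about $6.16$, which is less than $256/32=8$. Without saturation, their sum would be larger by 30.

## 4. Proof of Theorem 1

We assemble the six channels into four receivers. The extra bits of the splitting property are masked by separate input bits, which act as one-time pads.

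### 4.1 The channel

Use the weights (1). Put $\delta_k=1/\lambda_k$ for $k=1,2,3$, and $\delta_4=\delta_3$. Then

$$\lambda_k\delta_k=1\ \ (k\le3),\qquad \lambda_4\delta_4=\tfrac{33}{32},\qquad \lambda_k(1-\delta_k)=\lambda_{k-1}\ \ (k=2,3).\tag{9}$$

We first choose an input-dependent noise level that will make $p^*$ an optimal law for $S$. This serves the same purpose as the gradient shaping of [8], by a different construction.

The function

$$\Phi=g_1+g_2+h_{P_3}$$

is concave by Lemma 3. Let $\tau$ be its affine tangent at $p^*$, so that $\Phi\le\tau$ on $\Delta$, with equality at $p^*$. For $x\in\{0,e_1,e_2\}$, define $\varepsilon_x\in(0,\frac12)$ by

$$h_{\rm bin}(\varepsilon_x)=\delta_1\big(20+\tau(x)-h_{P_1}(x)\big),\tag{10}$$

where $h_{\rm bin}$ is the binary entropy function.

To see that (10) has a solution, let $P$ be any of the six channels, and let $p^*P$ be its output law under $p^*$. The tangent of $h_P$ at $p^*$, evaluated at $x$, equals

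$$h_P(x)+D_{\rm KL}\big(P(\cdot\mid x)\,\|\,p^*P\big).$$

The first term is at most $\ln10<3$. The second is at most the corresponding $\chi^2$-divergence, which is $J_P(p^*;x-p^*)$. This is at most 2 by (6), because every entry has $\gamma_s(v\cdot p^*)\le2$ and $|v\cdot(x-p^*)|\le1$. Each tangent value thus lies in $[0,5]$, so $-10\le\tau(x)\le15$. The right side of (10) therefore lies in $[0.007,0.035]\subset(0,\ln2)$.

The input of $W$ is

$$X=(S,Z_1,Z_2,Z_3)\in\{0,e_1,e_2\}\times\{0,1\}^3.$$

Given $X$, generate the following variables independently. Their laws depend only on $S$.

- $A_1$ is an output of $P_1$ with probability $\delta_1$, and an erasure symbol $*$ otherwise.
- For $k=1,2,3$, $B_k$ is an output of $Q_k$ with probability $\delta_{k+1}$, and $*$ otherwise.
- $E_1$ is a Bernoulli$(\varepsilon_S)$ bit.

For $k=2,3$, use the splitting property to write $B_{k-1}$ equivalently as $(A_k,E_k)$, where $E_k$ is the extra bit. An erasure corresponds to $(*,0)$. Thus, for each $k=1,2,3$, the variable $A_k$ is an output of $P_k$ with probability $\delta_k$ and is erased otherwise.

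The four receivers observe

$$\begin{aligned}
Y_1&=(A_1,\ Z_1\oplus E_1,\ Z_2,\ Z_3),\\
Y_2&=(A_2,\ Z_2\oplus E_2,\ Z_3),\\
Y_3&=(A_3,\ Z_3\oplus E_3),\\
Y_4&=B_3.
\end{aligned}$$

Write $Z_{>k}=(Z_{k+1},\dots,Z_3)$, which is empty for $k=3$.

### 4.2 The channel is less noisy

Fix $k\in\{1,2,3\}$ and an auxiliary $U$ that is conditionally independent of the channel randomness given $X$. The output $Y_k$ determines $(Z_{>k},A_k)$, and $(Z_{>k},B_k)$ determines $Y_{k+1}$.

Independent erasure multiplies mutual information by the probability of non-erasure. Since $P_k\succeq Q_k$ and $\delta_k\ge\delta_{k+1}$,

$$\begin{aligned}
I(U;Y_k)&\ge I(U;Z_{>k})+I(U;A_k\mid Z_{>k})\\
&\ge I(U;Z_{>k})+I(U;B_k\mid Z_{>k})\ \ge\ I(U;Y_{k+1}).
\end{aligned}$$

Hence $Y_1\succeq Y_2\succeq Y_3\succeq Y_4$.

### 4.3 The single-letter optimum

Take any input law and any nested auxiliaries. Put

$$T_2=(U_2,Z_2,Z_3),\qquad T_3=(U_3,Z_3),\qquad T_4=U_4.$$

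These are also nested. Let $p=\mathbb ES$ and $p^{(k)}=\mathbb E[S\mid T_k]$.

For $k=1,2,3$, the chain rule gives

$$H(Y_k\mid U_{k+1})\le H(Z_{>k}\mid U_{k+1})+H(A_k\mid T_{k+1})+\ln2.\tag{11}$$

For $k=2,3$, the variables $Y_k$ and $B_{k-1}$ determine each other given $T_k$. Moreover, $Y_k$ reveals $Z_{>k-1}$ whenever $A_k$ is erased. That event is visible in $Y_k$, is independent of $(U_k,X)$, and has probability $1-\delta_k$. Therefore

$$\begin{aligned}
H(Y_k\mid U_k)&=I(Z_{>k-1};Y_k\mid U_k)+H(B_{k-1}\mid T_k)\\
&\ge(1-\delta_k)H(Z_{>k-1}\mid U_k)+H(B_{k-1}\mid T_k).
\end{aligned}\tag{12}$$

By (10) and the fact that $\tau$ is affine,

$$H(Y_1\mid X)=H(A_1\mid S)+H(E_1\mid S)=h_{\rm bin}(\delta_1)+\delta_1\big(20+\tau(p)\big).\tag{13}$$

The remaining entropies are

$$\begin{aligned}
H(A_k\mid T_{k+1})&=h_{\rm bin}(\delta_k)+\delta_k\,\mathbb Eh_{P_k}(p^{(k+1)})&&(k=1,2,3),\\
H(B_{k-1}\mid T_k)&=h_{\rm bin}(\delta_k)+\delta_k\,\mathbb Eh_{Q_{k-1}}(p^{(k)})&&(k=2,3,4),\\
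H(Y_4)&=h_{\rm bin}(\delta_4)+\delta_4\,h_{Q_3}(p).
\end{aligned}$$

Substitute all of these into (5). The conditional entropies of the $Z$'s cancel by (9), and the terms $h_{\rm bin}(\delta_k)$ cancel within each receiver's term. With $C_0=3003\ln2-20$, we obtain

$$F\le C_0+\mathbb Eg_1(p^{(2)})+\mathbb Eg_2(p^{(3)})+\mathbb E\big[(g_3-\tfrac1{32}h_{Q_3})(p^{(4)})\big]+\tfrac{33}{32}h_{Q_3}(p)-\tau(p).$$

Nesting gives $\mathbb E[p^{(k)}\mid T_{k+1}]=p^{(k+1)}$ for $k=2,3$, and $\mathbb Ep^{(4)}=p$. Apply Jensen's inequality three times:

1. to $g_1$, replacing $p^{(2)}$ by $p^{(3)}$;
2. to $g_1+g_2$, replacing $p^{(3)}$ by $p^{(4)}$;
3. to $g_1+g_2+g_3-\frac1{32}h_{Q_3}$, replacing $p^{(4)}$ by $p$.

All three functions are concave by Lemma 3. The result is

$$F\le C_0+\Phi(p)-\tau(p)\le C_0.$$

Every step is an equality if $S\sim p^*$, the $Z_k$ are independent uniform bits independent of $S$, $U_4$ is constant, $U_3=Z_3$ and $U_2=(Z_2,Z_3)$. Thus

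$$M_1(W)=C_0.$$

### 4.4 A better two-letter distribution

Bold letters denote pairs over two channel uses, for example $\mathbf S=(S,S')$. Let $U_4$ be Bernoulli$(q)$.

- If $U_4=0$, draw $S$ and $S'$ independently from $p^*$.
- If $U_4=1$, draw $S\sim p^*$ and set $S'=S$.

Let the six bits in $\mathbf Z_1,\mathbf Z_2,\mathbf Z_3$ be uniform, mutually independent, and independent of $(U_4,\mathbf S)$. Put

$$U_3=(U_4,\mathbf Z_3),\qquad U_2=(U_4,\mathbf Z_2,\mathbf Z_3).$$

An unknown uniform pad hides its extra bit completely, while a known pad reveals it. Hence

$$\begin{aligned}
H(\mathbf Y_k\mid U_{k+1})&=2\ln2+H(\mathbf A_k\mid U_4)&&(k=1,2,3),\\
H(\mathbf Y_k\mid U_k)&=H(\mathbf B_{k-1}\mid U_4)&&(k=2,3,4).
\end{aligned}$$

Given either value of $U_4$, both $S$ and $S'$ have law $p^*$. Given $U_4$ and the erasure pattern, the two outputs are independent unless $U_4=1$ and neither is erased. Therefore

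$$\begin{aligned}
H(\mathbf A_k\mid U_4)&=2H(A_k)-q\,\delta_k^2\,\mathcal I(P_k),\\
H(\mathbf B_{k-1}\mid U_4)&=2H(B_{k-1})-q\,\delta_k^2\,\mathcal I(Q_{k-1}).
\end{aligned}$$

We also have $H(\mathbf Y_1\mid\mathbf X)=2H(Y_1\mid X)$ and $H(\mathbf Y_4)=2H(Y_4)-I(Y_4;Y_4')$.

At $q=0$ the distribution is a product of two single-letter optimizers, so $F=2C_0$. For general $q$, equations (5) and (9) give exactly

$$F=2C_0+q\,\Gamma-\lambda_4I(Y_4;Y_4'),$$

with $\Gamma>0$ as in Corollary 5.

The last term is of second order in $q$. By data processing and the bound of relative entropy by $\chi^2$-divergence,

$$I(Y_4;Y_4')\le I(S;S')\le\chi^2\big(P_{SS'}\,\|\,P_S\otimes P_{S'}\big)=q^2(3-1)=2q^2.$$

Choose $q=\Gamma/(4\lambda_4)$. This lies in $(0,1)$, since each $\mathcal I(P)\le\ln3$. Then

$$M_2(W)\ \ge\ 2C_0+\frac{\Gamma^2}{8\lambda_4}\ >\ 2M_1(W).$$

Since $\mathcal S_2(W)\subseteq\mathcal C(W)$, Theorem 1 follows. ∎

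## 5. Proof of Theorem 2

Form $W^+$ from $W$ by adding one input letter $\bot$, which produces a new output letter $\bot$ at every receiver. The channel $W^+$ has 25 inputs. It is less noisy, because

$$I(U;Y_k)=I\big(U;\mathbf 1\{X=\bot\}\big)+\Pr(X\ne\bot)\,I(U;Y_k\mid X\ne\bot).$$

Keep the weights (1), write $M_j=M_j(W)$, and put $M_0=0$. The next lemma is a version of Shannon's formula for a sum of channels. An analogous formula for Marton's region appears in [11].

**Lemma 6.** *For every $n\ge1$,*

$$M_n(W^+)=\lambda_4\ln\sum_{j=0}^n\binom nj e^{M_j/\lambda_4}.$$

*Proof.* Let $N\subseteq\{1,\dots,n\}$ be the set of positions where the input is not $\bot$. It is a function of $X^n$ and of each $Y_k^n$. For nested auxiliaries,

$$I(U_k;Y_k^n\mid U_{k+1})=I(U_k;N\mid U_{k+1})+I(U_k;Y_k^n\mid U_{k+1},N).$$

The first terms on the right are nonnegative and sum over $k$ to $H(N)$. Conditioned on a value of $N$, the auxiliaries remain nested and are admissible for $W^{\otimes|N|}$. Since $\lambda_4$ is the largest weight,

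$$F\le\lambda_4H(N)+\mathbb EM_{|N|}.$$

Conversely, fix any law of $N$. Choose nearly optimal variables for each value of $N$, and include $N$ in every auxiliary. The resulting $F$ is arbitrarily close to this bound.

The bound is maximized by taking the probability of each set $N$ proportional to $e^{M_{|N|}/\lambda_4}$, which gives the formula. ∎

Product distributions show that $M_{i+j}\ge M_i+M_j$, and $M_j$ grows at most linearly. By Fekete's lemma,

$$M_\infty:=\lim_{j\to\infty}\frac{M_j}j=\sup_{j\ge1}\frac{M_j}j<\infty.$$

Put

$$M^+=\lambda_4\ln\big(1+e^{M_\infty/\lambda_4}\big).$$

We have $M_j\le jM_\infty$ for all $j$. By Theorem 1, the inequality is strict at $j=1$. Lemma 6 and the binomial theorem therefore give

$$\frac{M_n(W^+)}n<M^+\qquad\text{for every }n\ge1.\tag{14}$$

On the other hand, for every $\eta>0$ there is a constant $C_\eta$ such that $M_j\ge j(M_\infty-\eta)-C_\eta$ for all $j\ge0$. Lemma 6 then gives

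$$\frac{M_n(W^+)}n\ge\lambda_4\ln\big(1+e^{(M_\infty-\eta)/\lambda_4}\big)-\frac{C_\eta}n.$$

Hence $M_n(W^+)/n\to M^+$.

The region $\mathcal C(W^+)$ is compact and contains every $\mathcal S_n(W^+)$. It therefore contains a point with $\sum_k\lambda_kR_k\ge M^+$. By (14), this point lies in no $\mathcal S_n(W^+)$. This proves the theorem for $K=4$.

For $K>4$, append receivers with constant outputs. The channel remains less noisy, and the added rates must be zero. The Markov chain gives $I(U_4;Y_4^n\mid U_5)\le I(U_4;Y_4^n)$, so the extra auxiliaries do not enlarge any superposition region. The same point, extended by zeros, proves the claim. ∎

**Remark.** Fano's inequality, with $U_k$ equal to the messages of receivers $k,\dots,K$, shows that the capacity region of every less noisy channel is the closure of $\bigcup_n\mathcal S_n$. For $K\le3$ the term $n=1$ suffices. Theorem 2 shows that for $K\ge4$ no finite number of terms suffices, even for one fixed channel, and that the closure cannot be omitted.
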